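# Checkerboard Nodal Patterns and Separability in Multi-well 2D Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what a checkerboard of nodal lines reveals about a potential. If real eigenfunctions form a checkerboard in some region as $\hbar\to0$, then the variables separate in that region. No WKB form or normalization is assumed, so the criterion applies to each well of one and the same wave function. For an analytic potential, a checkerboard in one well forces a quadratic integral in all wells, and so excludes coexisting chaos. The quadrupole oscillation (QO) and $D_5$ potentials admit no limiting checkerboard at any energy. For low-lying states of $D_5$ we find the widths of the nodal quasicrossings and the exact nodal count.

PACS: 05.45.Mt, 03.65.Sq

Nodal lines have long served as a test of the underlying classical motion [1–3]. Berezovoj, Bolotin and Cherkaskiy [4] proposed applying this test within a single eigenfunction. They considered multi-well potentials in a mixed state (MS), where at one energy the motion is regular in one well and chaotic in another. Their computations showed a checkerboard, with crossings or very narrow quasicrossings, in the regular well only.

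Separation of variables is known to produce such a grid. Much less is known in the opposite direction (see the review [5]). Uhlenbeck's theorem [6] removes exact crossings for generic operators, but does not bound the width of the quasicrossings. Monastra, Smilansky and Gnutzmann [7] computed the distribution of this width for random waves and studied it numerically in billiards. Aiba and Suzuki [8] found, numerically and by a heuristic argument, that a nonseparable perturbation merges the cells along diagonals. The opening of a crossing in a perturbed rectangle was proved in [9]. To our knowledge, no converse theorem has been obtained. The aim of this Letter is to prove one: a checkerboard that survives the semiclassical limit implies separability, and regular motion alone does not produce it.

Let $U$ be smooth, let $\hbar\to0$ and $E_\hbar\to E$ along a sequence, and let $\psi=\psi_\hbar\not\equiv0$ be real solutions of

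$$\hbar^2\Delta\psi+K_\hbar\psi=0,\qquad K_\hbar=2(E_\hbar-U).\tag{1}$$

We write $K=2(E-U)$ and $z=x+iy$. Throughout, $\Omega$ is a connected open set on which $K>0$. The criterion uses (1) only in $\Omega$. Thus $\psi$ may be the part of an eigenfunction in any well, even one that it reaches only by tunnelling. Our examples are the two potentials of [4]:

$$U_{QO}=\frac{x^2+y^2}{2W}+xy^2-\frac{x^3}{3}+(x^2+y^2)^2,\qquad U_{D_5}=\frac{x^4}{4}+xy^2+2y^2-x^2.\tag{2}$$

For points $z_\hbar$ in a compact part of $\Omega$, consider the magnified nodal sets $\{Z:\psi(z_\hbar+\hbar Z)=0\}$. We say that $\psi$ *forms a checkerboard* in $\Omega$ if, for every choice of these points, every subsequence has a further subsequence converging to a rectangular grid. A grid consists of two orthogonal families of equally spaced lines. Convergence is in the local Hausdorff sense, with locally bounded length. Quasicrossings of width $o(\hbar)$ are allowed, and the grid may depend arbitrarily on the point and on $\hbar$.

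We call $U$ *separable* at energy $E$ near a point if, in some conformal coordinate $w=\xi+i\eta$,

$$K=|w'(z)|^2\,[A(\xi)+B(\eta)].\tag{3}$$

Put $\phi=1/w'^2$ and $L_\phi=2\phi\,\partial_z^2+3\phi'\partial_z+\phi''$. Since $\partial_w=\sqrt\phi\,\partial_z$, we have $\partial_w^2(|\phi|K)=\frac12|\phi|L_\phi K$. Its imaginary part gives

$$\partial_\xi\partial_\eta(|\phi|K)=-|\phi|\operatorname{Im}L_\phi K.\tag{4}$$

So (3) is equivalent to the classical condition $\operatorname{Im}L_\phi K=0$, with $\phi$ holomorphic and nonvanishing [10,11].

The method rests on one observation. A checkerboard consists of two standing waves of *equal* amplitude, so a single density must satisfy two transport equations. The resulting system is overdetermined and elliptic. We establish this in four lemmas.

**Lemma 1.** *Let $\psi$ form a checkerboard in $\Omega$ and let $z_\hbar\to z\in\Omega$. Along a subsequence, constant multiples of $\psi(z_\hbar+\hbar Z)$ converge locally, with all derivatives, to*

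$$\cos(p\cdot Z+\alpha_1)+\cos(q\cdot Z+\alpha_2),\qquad |p|^2=|q|^2=K(z),\quad p\wedge q\ne0.\tag{5}$$

*Proof.* We use the following estimate of Roy-Fortin [12], which builds on [13]. There are absolute constants $v_0>0$ and $0<\rho_-<\rho_+<1$ with this property. If $\Delta\Psi+v\Psi=0$ on the closed unit disc, $v$ is smooth, $|v|<v_0$, and $\Psi$ has at most $N$ zeros on the unit circle, then

$$\sup_{|Z|\le\rho_+}|\Psi|\le C(N)\sup_{|Z|\le\rho_-}|\Psi|.$$

The magnified nodal length is locally bounded. By the coarea formula, around each centre and in any fixed interval of radii there is a circle with a bounded number of zeros. Apply the estimate to such circles, with radii in a fixed short interval of small numbers. After finitely many steps, the supremum of $|\psi(z_\hbar+\hbar Z)|$ on any fixed disc is bounded by a constant times its supremum on the unit disc.

Elliptic estimates now give a limit $\Psi\not\equiv0$ with $\Delta\Psi+K(z)\Psi=0$. It changes sign near each of its zeros, so its nodal set is the limiting grid. On one cell it is the Dirichlet ground state, a product of two sines. By analyticity it equals this product everywhere, which is (5) up to a factor. ∎

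**Lemma 2.** *Let $\psi$ form a checkerboard in $\Omega$ and let $D\subset\Omega$ be a closed disc. For small $\hbar$ there is a smooth triple $F=(\theta_1,\theta_2,\ell)$ on $D$ such that the vectors $e_j=(\cos\theta_j,\sin\theta_j)$ satisfy $|e_1\wedge e_2|\ge\delta>0$ and*

$$\begin{aligned}&\operatorname{curl}\big(\sqrt K\,e_j+o(1)\big)=0,\qquad j=1,2,\\&\operatorname{div}\Big(e^{\ell}\big[K(e_1\otimes e_1+e_2\otimes e_2)+o(1)\big]\Big)=e^{\ell}\big(\nabla K+o(1)\big).\end{aligned}\tag{6}$$

*Here $\delta$ is independent of $\hbar$, and each $o(1)$ tends to zero uniformly.*

*Proof.* Work on a slightly larger disc. There $|p\wedge q|$ is bounded below over all limits (5). Otherwise a diagonal sequence would have infinitely long cells and would not converge to a grid.

The functions $c[\cos(p\cdot Z+\alpha_1)+\cos(q\cdot Z+\alpha_2)]$, with $c>0$ and $p,q$ near these limiting values, form a smooth submanifold $M$ of $L^2(|Z|<1)$. Indeed, the seven parameter derivatives are linearly independent, and the parameters are determined up to exchanging or reversing the waves.

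By Lemma 1, $\Psi_z(Z)=\psi(z+\hbar Z)$ lies at relative distance $o(1)$ from $M$, uniformly in $z$. Take its nearest point in $M$. Since the disc is simply connected, the parameters of this point can be chosen as smooth functions of $z$.

We have $\hbar\nabla_z\Psi_z=\nabla_Z\Psi_z$, and a translation in $Z$ changes only the phases of an element of $M$. Differentiating the nearest-point projection therefore gives

$$\hbar\nabla\alpha_1=p+o(1),\qquad\hbar\nabla\alpha_2=q+o(1).$$

Let $\theta_1,\theta_2$ be the polar angles of $p,q$, and let $e^\ell=c^2$. The first line of (6) follows.

Equation (1) implies the exact identity

$$\operatorname{div}\Big[\hbar^2\nabla\psi\otimes\nabla\psi-\tfrac12\big(\hbar^2|\nabla\psi|^2-K_\hbar\psi^2\big)\mathbf 1\Big]=\tfrac12\psi^2\nabla K.$$

Average it with a smooth kernel of radius $R\hbar$, where $R\to\infty$ so slowly that (5) remains valid on this scale. Up to errors $o(c^2)$, the average of $\psi^2$ is $c^2$ and that of $\hbar^2\nabla\psi\otimes\nabla\psi$ is $\frac12c^2(p\otimes p+q\otimes q)$. The scalar term therefore averages to $o(c^2)$. This gives the second line of (6). ∎

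We call (6) without its $o(1)$ terms the *exact system*.

**Lemma 3.** *If the exact system has a continuous weak solution with $e_1\wedge e_2\ne0$, then $U$ is separable near every point of its domain. If $K$ is constant and the domain is the whole plane, the solution is constant.*

*Proof.* Put $\rho=e^\ell$, $p=\sqrt K e_1$ and $q=\sqrt K e_2$. Locally $p=\nabla S_1$ and $q=\nabla S_2$, where $S_j\in C^1$ and $|\nabla S_j|^2=K$. Solutions of this eikonal equation are locally semiconcave [14]. Applying this to $S_j$ and $-S_j$ shows that $p$ and $q$ are locally Lipschitz.

The matrix $p\otimes p+q\otimes q$ is invertible, so the last equation of the system makes $\rho$ locally Lipschitz too. Since $(p\cdot\nabla)p=(q\cdot\nabla)q=\nabla K/2$, that equation becomes

$$p\operatorname{div}(\rho p)+q\operatorname{div}(\rho q)=0.$$

Hence both divergences vanish.

The functions $u=(S_1+S_2)/2$ and $v=(S_1-S_2)/2$ are orthogonal local coordinates, and $\operatorname{div}(\rho\nabla u)=\operatorname{div}(\rho\nabla v)=0$. Rotating $\rho\nabla u$ through a right angle gives a curl-free multiple of $\nabla v$, whose coefficient must depend on $v$ alone. The same holds with $u$ and $v$ exchanged. Thus

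$$\rho\,\frac{|\nabla u|}{|\nabla v|}=\frac1{B(v)},\qquad\rho\,\frac{|\nabla v|}{|\nabla u|}=\frac1{A(u)}.$$

Set $d\xi=du/\sqrt A$ and $d\eta=\pm dv/\sqrt B$. Then $\nabla\xi\perp\nabla\eta$ and $|\nabla\xi|=|\nabla\eta|$, so $w=\xi+i\eta$ is holomorphic for one choice of sign. Finally,

$$K=|\nabla u|^2+|\nabla v|^2=|w'|^2(A+B).$$

This last step is essentially the classical description of Liouville nets as isothermal nets of geodesic conics [10].

If $K$ is constant on the whole plane, the gradient lines of $S_j$ are complete straight lines that do not cross. They are therefore parallel, and $p,q$ are constant. The two transport equations then make $\rho$ constant. ∎

It remains to pass to the limit in (6), where $F$ could oscillate on scales between $\hbar$ and $1$. Let $\omega(z,r)$ be the root-mean-square deviation of $F$ from its mean on the disc $B(z,r)$.

**Lemma 4.** *Let continuous $F_n$ satisfy (6) on a disc, with $|e_1\wedge e_2|\ge\delta$, errors bounded by $\gamma_n\to0$, and coefficients $K_n$ converging in $C^1$ to a positive function. There is $\omega_0>0$, depending only on $\delta$ and on upper and lower bounds for $K_n$, with the following property.*

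*Suppose $\omega\le\omega_0$ on all subdiscs of radius at most some fixed $r_0$. Then, after subtracting constants (multiples of $2\pi$ for the angles), a subsequence converges in $L^2_{\rm loc}$ to a continuous solution of the exact system.*

*Proof.* We use the standard Campanato iteration [15]. For $r\le r_0$, let $m=m(z,r)$ be the supremum of $\omega$ over discs contained in $B(z,r)$. Let $G$ be $F_n$ minus its mean on $B(z,r)$. For small $\omega_0$, the John–Nirenberg inequality bounds the mean of $e^{2|G|}$ by $C$ and the mean of $|G|^4e^{2|G|}$ by $Cm^4$.

Divide the last equation of (6) by the exponential of the mean of $\ell$, and expand around the mean of $F_n$. We obtain

$$\mathcal A(\nabla)G=\operatorname{div}R+f,\qquad\|R\|\le C(m^2+r+\gamma_n),\quad\|f\|\le C.$$

The norms are root-mean-square norms, and $\mathcal A$ is a first-order operator with constant coefficients.

The symbol of $\mathcal A$ is injective. To see this, suppose it annihilates $(a_1,a_2,l)$ at a real covector $\zeta\ne0$. Then

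$$(e_j\cdot\zeta)a_j=0,\qquad\sum_j e_j\big[(e_j\cdot\zeta)l+(e_j^\perp\cdot\zeta)a_j\big]=0.$$

Here the $e_j$ correspond to the mean angles, and are still uniformly independent. So both brackets vanish. Some index has $e_j\cdot\zeta\neq0$, which gives $a_j=l=0$. The remaining $a$ then vanishes as well.

Consequently $\mathcal A^*\mathcal A$ is uniformly elliptic. Write $G$ as the potential generated by $R$ and $f$, whose norm is at most $C(\|R\|+r\|f\|)$, plus a solution of the homogeneous equation. The interior gradient estimate for the latter gives, for $\tau\le1/4$,

$$\omega(z,\tau r)\le C\tau m+C\tau^{-1}(m^2+r+\gamma_n).$$

Choose $\tau$, and then $\omega_0$, so that the terms containing $m$ sum to at most $m/2$. Any disc in $B(z,\tau r)$, enlarged by the factor $1/\tau$ about its centre, lies in $B(z,r)$. Hence

$$m(z,\tau r)\le\tfrac12m(z,r)+C(r+\gamma_n).$$

Iteration gives $m(z,r)\le C(r^\nu+\gamma_n)$ locally, for some $\nu>0$.

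Thus $F_n$ is close in $L^2_{\rm loc}$ to its averages over discs of a fixed small radius, and these averages are uniformly Lipschitz. This proves compactness. The limit has $\omega(z,r)\le Cr^\nu$ and is continuous by Campanato's theorem. The John–Nirenberg bound makes $e^\ell$ uniformly integrable, so the equations pass to the limit. ∎

We now turn to the results.

**Theorem 1.** *If $\psi$ forms a checkerboard in $\Omega$, then $U$ is separable at energy $E$ near every point of $\Omega$. Conversely, near any point where $K>0$ and $U$ is separable, equation (1) has solutions that form a checkerboard.*

*Proof.* Take $F$ from Lemma 2 on a disc $D$ centred at the given point, and let $d(z)$ be the distance to $\partial D$. Let $t_\hbar$ be the smallest $t\le1/2$ such that $\omega(z,t\,d(z))=\omega_0$ for some $z$. If there is no such $t$, put $t_\hbar=1/2$. Since $F$ is continuous, $t_\hbar>0$, and $\omega(z,r)\le\omega_0$ whenever $r\le t_\hbar d(z)$.

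Suppose $t_\hbar\to0$ along a subsequence. Rescale a disc on which equality holds to the unit disc. The rescaled domains exhaust the plane, and $K$ tends to a constant. On any fixed bounded set, $\omega\le\omega_0$ eventually holds for all discs of radius at most $1/2$.

Lemma 4 then gives an entire solution of the exact system with oscillation $\omega_0$ on the unit disc. By Lemma 3 this solution is constant, a contradiction.

So $t_\hbar$ is bounded below, and Lemma 4 applies near the centre of $D$ without rescaling. Lemma 3 gives separability.

For the converse, move a constant between $A$ and $B$ so that both are positive near the point. Take $E_\hbar=E$ and $\psi=f(\xi)g(\eta)$, where $\hbar^2f''+Af=0$ and $\hbar^2g''+Bg=0$. The magnified nodal sets tend to grids because $w$ is conformal. ∎

This has three consequences for the comparison of wells proposed in [4].

**Theorem 2.**

*i) If the Wigner functions of $\psi$, normalized over $\Omega$, tend to the microcanonical distribution there, then $\psi$ forms no checkerboard in any open part of $\Omega$. This holds even where $U$ is separable.*

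*ii) Let $U$ be real-analytic in the plane, and let $E$ not be a critical value. A checkerboard in any open set forces a first integral, quadratic in the momenta, on the whole energy surface. Every bounded component of that surface is then filled by invariant tori up to measure zero. In particular, the system is not in a MS.*

*iii) For $U_{QO}$ with any $W$, and for $U_{D_5}$, no sequence of solutions forms a checkerboard in any open set, at any energy.*

The hypothesis of i) is the conclusion of the quantum ergodicity theorem [16].

*Proof of i).* Suppose there is a checkerboard. The proof of Theorem 1 gives continuous limits $p,q$ on a small disc. Let $p_0,q_0$ be their values at the centre, and put $Q(P)=(p_0\wedge P)(q_0\wedge P)$. For a cutoff $\chi\ge0$ supported near the centre, (5) shows that the limit of

$$\int\chi\,|Q(-i\hbar\nabla)\psi|^2\Big/\int\chi\,\psi^2$$

can be made arbitrarily small. For the microcanonical distribution this limit is close to the mean of $Q^2$ over the circle $|P|^2=K$, which is positive.

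*Proof of ii).* Theorem 1 gives $\phi\not\equiv0$ on a small disc $D_0$. Treat $z$ and $\zeta=\bar z$ as independent variables. The condition $\operatorname{Im}L_\phi K=0$ becomes

$$L_\phi K(z,\zeta)=\tilde L K(z,\zeta),\tag{7}$$

where $\tilde L$ is the same operator acting in $\zeta$, with $\overline{\phi(\bar\zeta)}$ in place of $\phi$.

Let $D\supset D_0$ be a disc such that $K(z,\zeta)$ is holomorphic for $z,\bar\zeta\in D$. For each fixed $\bar\zeta\in D_0$, equation (7) is a linear ordinary differential equation for $\phi$. Its coefficients and right side are holomorphic in $D$, and its leading coefficient is $K(z,\zeta)$.

At any $z\in D$ we can choose $\zeta$ so that this coefficient is nonzero. Otherwise $K(z,\cdot)\equiv0$, and $z$ would be a critical point at level $E$. Hence $\phi$ continues along every path in $D$, with (7) preserved. Chains of such discs and the monodromy theorem show that $\phi$ is entire.

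Write the momentum as $P=p_x+ip_y$, so that $\dot z=P$, $\dot P=K_{\bar z}$ and $|P|^2=K$. Then

$$\frac{d}{dt}\operatorname{Re}(\phi\bar P^2)=\operatorname{Re}(a\bar P),\qquad a=\phi'K+2\phi K_z.$$

As a vector field, $a$ has curl $2\operatorname{Im}\partial_za=2\operatorname{Im}L_\phi K=0$. So $a=\nabla g$, and $\operatorname{Re}(\phi\bar P^2)-g$ is conserved.

This integral is analytic and depends on the direction of $P$ wherever $\phi K\neq0$. Its critical levels therefore have measure zero. Its compact regular levels are oriented surfaces carrying a nonvanishing vector field, hence unions of tori.

*Proof of iii).* By Theorem 1 it suffices to show that (7) forces $\phi=0$. Write $U-E=\sum u_{jk}z^j\zeta^k$. This has degree $n$ in each variable, with $n=3$ for QO and $n=4$ for $D_5$.

The left side of (7) has degree at most $n$ in $\zeta$, and the right side has degree at most $n$ in $z$. So both are polynomials of degree at most $n$ in each variable.

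The coefficient of $\zeta^n$ in $U$ is a nonzero constant. Hence $\phi''$ is a polynomial, and so is $\phi$, say of degree $l$. The coefficient of $\zeta^0$ in $L_\phi(U-E)$ then has degree exactly $l+n-2$. Therefore $\phi=\phi_0+\phi_1z+\phi_2z^2$.

The coefficients of $L_\phi(U-E)$ are

$$C_{jk}=2(j+1)(j+2)\phi_0u_{j+2,k}+(j+1)(2j+3)\phi_1u_{j+1,k}+2(j+1)^2\phi_2u_{jk},$$

and (7) says that $C_{jk}=\overline{C_{kj}}$. The pair $(j,k)=(n,0)$ gives $(n+1)^2\phi_2=\bar\phi_2$, so $\phi_2=0$.

For QO we have $U=z\zeta/(2W)-(z^3+\zeta^3)/6+z^2\zeta^2$. The pair $(1,2)$ gives $\phi_1=0$, and then $(0,2)$ gives $\phi_0=0$.

For $D_5$ the terms of degree three and four are $-(z+\zeta)(z-\zeta)^2/8+(z+\zeta)^4/64$. The pair $(3,0)$ gives $3\phi_1=\bar\phi_1$, so $\phi_1=0$. Then $(1,0)$ gives $-3\phi_0=\bar\phi_0$, so $\phi_0=0$. ∎

The same argument shows what replaces the checkerboard in a regular well. Assume that $\psi$ has the usual form of a state on an invariant torus covering $\Omega$ with four sheets:

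$$\psi=a_1\cos(S_1/\hbar+\alpha_1)+a_2\cos(S_2/\hbar+\alpha_2)+r.$$

Here $r$ and $\hbar\nabla r$ tend to zero uniformly, and the $\alpha_j$ are constants. The functions $S_j$ and $a_j>0$ are analytic and independent of $\hbar$, with $\nabla S_1\wedge\nabla S_2\ne0$, $|\nabla S_j|^2=K$ and $\operatorname{div}(a_j^2\nabla S_j)=0$.

If $U$ is not separable, Lemma 3 gives $a_1\not\equiv a_2$, so the set $\{a_1=a_2\}$ has zero area. Away from it the limiting nodal lines are disjoint, regular and unbounded. They form wavy stripes, and every nodal domain meeting them has area much larger than $\hbar^2$. The remaining domains lie in a set of arbitrarily small area, and each has area at least $c\hbar^2$ by the Faber–Krahn inequality. A compact part of $\Omega$ thus contains only $o(\hbar^{-2})$ nodal domains, whereas a checkerboard has of order $\hbar^{-2}$.

These statements are asymptotic and do not contradict the pictures in [4]. At finite $\hbar$ the quasicrossings can be very narrow, as we now show for exact eigenfunctions of $U_{D_5}$. Its minima are $(t,0)$ with $t=\pm\sqrt2$, and we put $\mu=4+2t$. Since $U_{D_5}$ is unbounded below, we impose Dirichlet conditions on a bounded smooth domain, symmetric in $y$. The domain contains both minima, and $U>-1$ elsewhere on its closure.

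**Theorem 3.** *Fix $t$ and integers $m,n\ge0$. Let $\psi$ be the eigenfunction with*

$$E_\hbar=-1+\hbar\big[2m+1+(n+\tfrac12)\sqrt\mu\,\big]+o(\hbar).$$

*For small $\hbar$, every nodal crossing of the harmonic approximation with ordinate $y\ne0$ is avoided. The distance between the two branches is*

$$\hbar\sqrt{8\,d_t|y|}\,(1+o(1)),\qquad d_t=\frac{3(3-2t)^2(7197-5080t)}{6208\,(5-2t)}>0.\tag{8}$$

*In a square $|x-t|,|y|\le R\sqrt\hbar$, with $R$ fixed and large, $\psi$ has exactly $m+n+1$ nodal domains for even $n$, and $2m+n+1$ for odd $n$.*

*Proof.* The numbers $1$ and $\sqrt{4\pm2\sqrt2}$ are rationally independent, so all harmonic levels of the two wells are distinct. For a simple harmonic level, the eigenvalue and the rescaled eigenfunction have asymptotic expansions in $\epsilon=\sqrt\hbar$. The eigenfunction coefficients are polynomials times a Gaussian [17,18]. By elliptic regularity, the expansions hold with all derivatives on bounded sets.

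Put $s=x-t$, $z=s+iy$ and $k=2(E_\hbar+1)$. Then

$$N=-K_\hbar=4s^2+\mu y^2+2ts^3+2sy^2+\tfrac12s^4-k.$$

Give $s$ and $y$ weight one, and $k$ weight two. With real $\phi_j$, take

$$\phi=1+\Big(\phi_1+\frac{6k\phi_3}{4-4\mu}\Big)z+\phi_2z^2+\phi_3z^3.$$

Modulo terms of weight four and higher,

$$\begin{aligned}\operatorname{Im}L_\phi N={}&[(4-4\mu)\phi_1-4]\,y+[(6t-12)\phi_1-16t\phi_2]\,sy\\&+[10\phi_2+(60+32t)\phi_3]\,y^3\\&+[3\phi_1+(30t-20)\phi_2+(60-24t)\phi_3]\,s^2y.\end{aligned}$$

The first three brackets vanish for

$$\phi_1=2t-3,\qquad\phi_2=\tfrac38(1-t)\phi_1,\qquad\phi_3=-\frac{5\phi_2}{30+16t}.$$

The last bracket then equals $\kappa=3(3-2t)(7197-5080t)/388$.

Introduce $w=\int_0^z dz/\sqrt\phi=\epsilon(X+iY)$. By (4), equation (1) becomes

$$\Delta\Psi=\big[A_\epsilon(X)+B_\epsilon(Y)-\tfrac16\kappa\,\epsilon^3X^3Y^2+O(\epsilon^4)\big]\Psi.$$

Let $f_\epsilon$ and $g_\epsilon$ be the perturbation series for the two one-dimensional problems. Their leading terms are Hermite functions $f,g$, with $f''=V_1f$ and $g''=V_2g$, where $V_1=4X^2-\text{const}$ and $V_2=\mu Y^2-\text{const}$. The term $X^3Y^2$ has zero mean in the state $fg$, so it does not shift the eigenvalue at order $\epsilon^3$. Up to normalization, therefore,

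$$\Psi=f_\epsilon g_\epsilon+\epsilon^3\Psi_3+O(\epsilon^4),\qquad\mathcal L\Psi_3=-\tfrac16\kappa X^3Y^2fg,$$

where $\mathcal L=\Delta-V_1-V_2$.

For polynomials $a,b,c$ and a constant $d$, direct differentiation gives

$$\begin{aligned}\mathcal L(dYf'g'+af'g+bfg'+cfg)={}&2(a_Y+b_X)f'g'\\&+[\Delta a+2c_X+d(2V_2+YV_2')]f'g\\&+[\Delta b+2c_Y+dYV_1']fg'\\&+[\Delta c+2a_XV_1+aV_1'+2b_YV_2+bV_2']fg.\end{aligned}$$

Take $a=a_1X^2Y^2$ and $b=-\frac23a_1X^3Y$. The first coefficient vanishes. A polynomial $c$ cancels the next two exactly when $d=a_1/(1-\mu)$. The last coefficient is then $\frac83(9-\mu)a_1X^3Y^2$ plus a combination of $XY^2$, $X^3$ and $X$. Matching the $X^3Y^2$ term gives

$$d=\frac{\kappa}{16(9-\mu)(\mu-1)}=d_t.$$

The remaining terms need no $f'g'$ component. The choice $a=Y^2$, $b=-2XY$, $c=-X$, $d=0$ produces $8(1-\mu)XY^2$ plus a multiple of $X$. An odd polynomial in $X$ is produced by a function $\tilde f(X)g(Y)$, since its product with $f$ is orthogonal to $f$. The kernel of $\mathcal L$ adds only a multiple of $fg$.

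Hence $\Psi_3=d_tYf'g'$ at every point where $f=g=0$. Near a crossing $(X_i,Y_j)$ of $f_\epsilon g_\epsilon$, the function $\Psi$ thus has a nondegenerate saddle with critical value $\epsilon^3d_tY_jf'g'+O(\epsilon^4)$. In coordinates centred at the saddle, its nodal set is asymptotic to the hyperbola $X'Y'=-\epsilon^3d_tY_j$. The gap is $\sqrt{8\epsilon^3d_t|Y_j|}$, which gives (8) in the original units.

For odd $n$, the eigenfunction is odd in $y$, so the $m$ crossings on the axis persist. Every other crossing joins two diagonal cells, and all crossings in one row open in the same direction. Each cell is thus joined to at most one cell above and one below, so no cycle forms. Each opening lowers the count $(m+1)(n+1)$ by one. There are $mn$ openings for even $n$ and $m(n-1)$ for odd $n$. ∎

Formula (8) gives $d_t\approx8.4\cdot10^{-5}$ for the well at $x=\sqrt2$ and $d_t\approx30$ for the well at $x=-\sqrt2$. At equal $|y|$, the widths differ by a factor of about 600. Theorem 3 concerns fixed quantum numbers and does not reach the MS energies of [4]. It does suggest that the contrast observed there comes from one well being very nearly separable.

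In conclusion, comparing the parts of one wave function does give a rigorous test, and the property it tests is separability. In an analytic MS, at a noncritical energy, a checkerboard can appear only at finite $\hbar$. Regular states of the four-sheeted WKB form have stripes in its place. We have required the checkerboard at every point of an open set, and it remains open whether a positive fraction of the area would suffice. It would also be interesting to extend (8) to growing quantum numbers, and to learn whether triangular nodal patterns force cubic integrals in the same way.

---

[1] P. Pechukas, J. Chem. Phys. **57**, 5577 (1972).

[2] R. M. Stratt, N. C. Handy, and W. H. Miller, J. Chem. Phys. **71**, 3311 (1979).

[3] G. Blum, S. Gnutzmann, and U. Smilansky, Phys. Rev. Lett. **88**, 114101 (2002).

[4] V. P. Berezovoj, Yu. L. Bolotin, and V. A. Cherkaskiy, arXiv:nlin/0311012.

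[5] S. R. Jain and R. Samajdar, Rev. Mod. Phys. **89**, 045005 (2017).

[6] K. Uhlenbeck, Amer. J. Math. **98**, 1059 (1976).

[7] A. G. Monastra, U. Smilansky, and S. Gnutzmann, arXiv:nlin/0212006.

[8] H. Aiba and T. Suzuki, arXiv:nlin/0508019.

[9] T. Beck, M. Gupta, and J. L. Marzuola, arXiv:2204.12009.

[10] G. Darboux, *Leçons sur la théorie générale des surfaces*, Vols. II and III, Gauthier-Villars.

[11] K. Rosquist and G. Pucacco, J. Phys. A **28**, 3235 (1995).

[12] G. Roy-Fortin, Anal. PDE **8**, 223 (2015); arXiv:1408.7101.

[13] F. Nazarov, L. Polterovich, and M. Sodin, Amer. J. Math. **127**, 879 (2005).

[14] P. Cannarsa and C. Sinestrari, *Semiconcave Functions, Hamilton–Jacobi Equations, and Optimal Control*, Birkhäuser, 2004, Ch. 5.

[15] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton, 1983.

[16] B. Helffer, A. Martinez, and D. Robert, Commun. Math. Phys. **109**, 313 (1987).

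[17] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[18] B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).
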